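\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}

\title[A local--global product-difference theorem]
{A Local--Global Principle for the\\
Product-Difference Theorem in $\mathbb Z^2$}
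\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goswami and Liu proved that for every $\delta>0$ there is an integer
$K\geq1$ such that $K\Z\subseteq\{ab:(a,b)\in E-E\}$ whenever
$E\subseteq\Z^2$ has upper Banach density at least $\delta$. We show
that the least such integer $K_*(\delta)$ is governed by obstructions
modulo primes. Let $\Theta(\delta)$ be the sum of $\log p$ over the
primes for which some subset of $\F_p^2$ of density at least $\delta$
has no difference on the hyperbola $ab=1$. Then, with absolute constants
$c,C>0$,
\[
 \Theta(\delta)\leq\log K_*(\delta)
 \leq C\,\Theta(c\delta)+\delta^{-1}\log^C(3/\delta).
\]
In particular,
$\delta^{-1}\log(1/\delta)\ll\log K_*(\delta)\ll\delta^{-2}$, and
improving either exponent is equivalent to the corresponding improvement
over prime fields. For products of $d\geq3$ coordinates in $\Z^d$, we
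prove that the least modulus is $\exp(\delta^{-1+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

Difference sets of dense sets are additively rich, and their images under
polynomial maps often contain whole ideals. For a commutative ring $R$
and $E\subseteq R^2$, put
\[
 P(E)=\{ab:(a,b)\in E-E\}.
\]
Fish \cite{Fish} showed that $P(E_1\times E_2)$ contains a nonzero ideal
when $E_1,E_2\subseteq\Z$ have positive density, and asked whether the
product structure can be dropped. We are concerned with the size of the
ideal.

\begin{definition}[Admissible moduli]
The upper Banach density of $E\subseteq\Z^d$ is
\[
 d^\star(E)=\lim_{n\to\infty}\sup_{z\in\Z^d}
 \frac{|E\cap(z+[0,n)^d)|}{n^d}.
\]
An integer $K\geq1$ is \emph{$\delta$-admissible} if $K\Z\subseteq P(E)$
for all $E\subseteq\Z^2$ with $d^\star(E)\geq\delta$. The least
$\delta$-admissible integer is denoted by $K_*(\delta)$.
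\end{definition}

After partial progress in \cite{G}, Fish's question was answered as
follows.

\begin{theorem}[Goswami--Liu \cite{GL}]
For every $\delta>0$ there is a $\delta$-admissible integer.
\end{theorem}

The proof uses a classification of invariant measures, a special case of
a theorem of Bj\"orklund and Fish \cite{BF}. Skinner \cite{Skinner} has
given a shorter proof and extended the conclusion to many other forms,
including $x_1\cdots x_d$. Both arguments use compactness and give no
bound for $K_*(\delta)$.

Each prime supplies a possible obstruction to admissibility. Define
\[
 \alpha_p=\max\bigl\{|A|/p^2:A\subseteq\F_p^2,\ 1\notin P(A)\bigr\},
 \qquad
 \Theta(\delta)=\sum_{p:\ \alpha_p\geq\delta}\log p.
\]
Thus $\alpha_p$ is the independence ratio of the hyperbola graph over
$\F_p$. Weil's bound gives $\alpha_p\ll p^{-1/2}$ (see \cite{IMP}), so
the sum is finite. Our main result says that these obstructions account
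for the size of $K_*(\delta)$.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $C\in\mathbb N$ such that the
following hold for every $0<\delta\leq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\delta$-admissible integer is divisible by
$\prod_{\alpha_p\geq\delta}p$.
\item There is an integer $W\geq1$ with
$\log W\leq\delta^{-1}\log^C(3/\delta)$ such that
$W\prod_{\alpha_p\geq c\delta}p^C$ is $\delta$-admissible.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:main}
 \Theta(\delta)\leq\log K_*(\delta)
 \leq C\,\Theta(c\delta)+\delta^{-1}\log^C(3/\delta).
\end{equation}
\end{theorem}

A horizontal line shows that $\alpha_p\geq1/p$. Hence, for small
$\delta$, the last term in \eqref{eq:main} exceeds the lower bound by at
most a power of $\log(1/\delta)$.

\begin{corollary}\label{cor:size}
As $\delta\to0$,
\[
 \delta^{-1}\log(1/\delta)\ll\log K_*(\delta)\ll\delta^{-2}.
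\]
For each $\lambda>1$, one has $\log K_*(\delta)\ll\delta^{-\lambda}$ if
and only if $\Theta(\delta)\ll\delta^{-\lambda}$. In particular, if
$\alpha_p=p^{-1+o(1)}$, then $K_*(\delta)=\exp(\delta^{-1+o(1)})$.
\end{corollary}

Sublattices force $\operatorname{lcm}(1,\dots,\lfloor1/\delta\rfloor)
=e^{(1+o(1))/\delta}$ to divide $K_*(\delta)$. The corollary shows that
$K_*(\delta)$ eventually exceeds every fixed power of this number.

\begin{corollary}\label{cor:squares}
Let $K_*'(\delta)$ be the least modulus when $ab$ is replaced by
$a^2-b^2$ in the definition of $P(E)$. Then
\[
 \Theta(\delta)-\log2\leq\log K_*'(\delta)
 \leq C\,\Theta(c\delta/2)+2\delta^{-1}\log^C(6/\delta).
\]
\end{corollary}

With three or more factors, the method gives the sharp exponent
unconditionally.

\begin{theorem}\label{thm:higher}
Fix $d\geq3$. Let $K_d(\delta)$ be the least $K\geq1$ such that
$K\Z\subseteq\{v_1\cdots v_d:v\in E-E\}$ for all $E\subseteq\Z^d$ with
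$d^\star(E)\geq\delta$. As $\delta\to0$,
\[
 (1+o(1))\delta^{-1}\leq\log K_d(\delta)
 \leq\delta^{-1}\log^{O(1)}(1/\delta).
\]
\end{theorem}

\begin{remark}
We do not determine the numerical value of the exponent in the plane,
which lies between $1$ and $2$. By Theorem~\ref{thm:main}, this is now a
question about prime fields alone. Any exponent below $2$ would imply,
on taking $A$ to be a square, that for some $\epsilon>0$ and almost all
$p$, every residue modulo $p$ is a product $ab$ with
$|a|,|b|\leq p^{3/4-\epsilon}$. To our knowledge this is open; see
\cite[Section~3.1]{Shp}.
\end{remark}

\subsection*{Overview of the proof}

As in \cite{BF,GL}, we exploit the reciprocal scalings
$(u,v)\mapsto(ru,v/r)$, and as in \cite{GL} we stretch one coordinate to
pass from $K$ to its multiples. A spectral ratio bound cannot detect the
true value of $\alpha_p$, so we work with the set itself and not only
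with its spectrum. There are four steps.

\begin{enumerate}
\item[\textbf{Step 1.}] \textbf{A measure on a short hyperbola.}
We construct a measure whose Fourier transform is a Kloosterman sum at
suitable rational points and is tiny far from them. The second property
is a quantitative counterpart of the van der Corput argument in
\cite[Appendix~A]{Skinner}. The first uses random generators, as in
Alon and Roichman \cite{AR}.

\item[\textbf{Step 2.}] \textbf{Random reciprocal scaling.}
A mass transport argument shows that a randomly scaled frequency is
rarely at an intermediate distance from a rational, and is rarely close
to one whose denominator has a small prime factor.

\item[\textbf{Step 3.}] \textbf{Entropy.}
A second scaling, chosen by a variational argument, gives a window in
which the set is well spread modulo the obstructing primes. The entropy
inequality used here is modelled on the proof of Chang's inequality in
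\cite{IMR}.

\item[\textbf{Step 4.}] \textbf{Extraction of one prime.}
If the window has no difference on the hyperbola, we find a single
remaining prime with $\alpha_p\gg\delta$, a contradiction. The guiding
analogy is Zhang's theorem \cite{Zhang} that the independence ratio of a
direct product of vertex-transitive graphs is attained on one factor.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

Part (i) is immediate. Suppose that $p\nmid K$ and $\alpha_p\geq\delta$.
Take an extremal set $A\subseteq\F_p^2$, multiply its first coordinate
by $K$, and lift it periodically to $\Z^2$. The resulting set $E$ has
density at least $\delta$, and $K\notin P(E)$.

For part (ii), let $\delta$ be sufficiently small and put
\[
 \ell=\lceil\log(1/\delta)\rceil,\quad x=e^{\ell^2},\quad Q=x^5,\quad
 y=\ell^{30000},\quad\eta=e^{-\ell^{3/2}},\quad\sigma=\ell^{-50}.
\]
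Implied constants are absolute unless indicated. A quantity is
\emph{negligible} if it is $O_A(\delta^A)$ for every $A$, and $\approx$
denotes equality up to a negligible error. We write $\T=\mathbb R/\Z$,
$e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance to the
nearest integer. The least prime factor of $q>1$ is $p^-(q)$. For a
nonzero $\xi\in(\Q/\Z)^d$ of order $q$, put $p^-(\xi)=p^-(q)$. Finally,
let
\[
 \fM=\{\theta\in\T:\|q\theta\|\leq Q^{-12}
 \text{ for some integer }1\leq q\leq Q\}.
\]

Besides the prime number theorem and Hoeffding's inequality, we use three
standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For fixed $A>1$, there are $Z^{1-1/A+o(1)}$ positive integers up to
$Z$ with no prime factor exceeding $(\log Z)^A$; see \cite{Gr}.
\item If $p$ is odd and $p\nmid\gcd(u,v)$, then
$|\sum_{t\in(\Z/p^j\Z)^\times}e((ut+vt^{-1})/p^j)|\leq2p^{j/2}$. This is
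due to Weil and Sali\'e; see \cite[Chapters~11 and~12]{IK}.
\item If a finite graph has independence number $\alpha$ and $\psi\geq0$
is a function on its vertices, then
$(\sum\psi)^2\leq\alpha(\sum\psi^2+\sum_{u\sim u'}\psi(u)\psi(u'))$, the
last sum being over ordered pairs. This is the Motzkin--Straus theorem
\cite{MS} for the complementary graph.
\end{enumerate}

\subsection{A Measure on a Short Hyperbola}

\begin{proposition}\label{prop:kernel}
There are an integer $D\geq1$, divisible by every prime up to $y$ and
with $\log D\leq\ell^{O(1)}$, and a random $t\in\Q^\times$ with
$Dt,D/t\in\Z$, such that the law $\nu$ of $(Dt,D/t)$ is symmetric and the
following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\leq\exp(\ell^3)$ is coprime to $D$, then $t$ lies in each
reduced class modulo $q$ with probability $(1+O(Q^{-100}))/\varphi(q)$.
\item There is a probability measure $\omega$ on the positive divisors of
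$D^2$ such that
\[
 |\widehat\nu(\theta+\xi)|\leq x^{-1/100}
 +2\,\omega\{w:w\theta_i\in\fM\}\qquad(i=1,2)
\]
for all $\theta\in\T^2$ and all $\xi\in(\Q/\Z)^2$ of order at most $x$.
Here $\widehat\nu(\theta)=\E\,e(\theta_1Dt+\theta_2D/t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=\ell^4$, and choose integers $g_1,\dots,g_m$ independently and
uniformly from $[1,\exp(2\ell^3)]$. There are at most $\exp(2\ell^3)$
nonprincipal Dirichlet characters $\chi$ of modulus at most
$\exp(\ell^3)$, and each has $|\E\chi(g_i)|\leq1/4$. By Hoeffding's
inequality we may fix the $g_i$ so that $|\sum_i\chi(g_i)|\leq m/2$ for
all these characters. Let $t_0$ be a product of $m$ independent uniform
samples from this list.

Put $X=x^{70}$. Let $S$ and $S'$ be the sets of positive integers up to
$x$ and $X$, respectively, with no prime factor exceeding $y$. By (F1)
with $A=10^4$, we have $|S|\geq x^{0.99}$ and $|S'|\geq Xx^{-0.01}$. Set
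\[
 t=\pm t_0\,\frac{s_1}{s_1'}\,\frac{s_2'}{s_2},\qquad
 D=(g_1\cdots g_m)^m\operatorname{lcm}(S')^2,
\]
where the sign, $s_1,s_2\in S$ and $s_1',s_2'\in S'$ are uniform and all
choices are independent. The assertions preceding (a) are clear. Since
$|\E\chi(t_0)|\leq2^{-m}$ for the characters above, orthogonality of
characters gives (a).

For (b) with $i=2$, condition on everything except $s=s_1$ and $s'=s_1'$.
Then $D/t=\pm ws'/s$ with $w\mid D^2$. The conditional expectation has the
form
\[
 \Sigma=\E_{s'\in S'}\E_{s\in S}\,e(\beta's/s'+\beta s'/s),
\]
with real $\beta,\beta'$ and $\beta\equiv\pm w(\theta_2+\xi_2)\pmod1$. For
fixed $s'$, square the sum over $s$, group the terms by the sum of the
two variables, and apply Cauchy--Schwarz. This gives
\[
 \Bigl|\sum_{s\in S}e(\beta's/s'+\beta s'/s)\Bigr|^4
 \leq2x\sum_{\substack{u\in S^4\\u_1+u_2=u_3+u_4}}e(\beta\lambda_us'),
 \qquad\lambda_u=\frac1{u_1}+\frac1{u_2}-\frac1{u_3}-\frac1{u_4}.
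\]
The inequality holds for every integer $1\leq s'\leq X$. Summing over all
of them and using H\"older's inequality, we get
\[
 |\Sigma|^4|S|^4|S'|\leq2x\sum_u\min\{X,\|\beta\lambda_u\|^{-1}\}.
\]
Suppose that $|\Sigma|\geq x^{-1/100}$, so that the left side is at least
$x^{3.91}X$. The equality $\lambda_u=0$ forces $\{u_1,u_2\}=\{u_3,u_4\}$,
and so holds for at most $2x^2$ quadruples. Hence some $\lambda_u\neq0$
has $\|\beta\lambda_u\|\leq x/X$, since otherwise the right side is at
most $6x^3X$. The positive integer $q=|\lambda_u|u_1u_2u_3u_4\leq x^4$
then satisfies $\|q\beta\|\leq x^{-65}$. Multiplying $q$ by the order of
$\xi$ shows that $w\theta_2\in\fM$.

The case $i=1$ is the same, with $s_2,s_2'$ in place of $s_1,s_1'$. Let
$\omega$ be the average of the two laws of $w$.
\end{proof}

If $\xi\in(\Q/\Z)^2$ has order $q$ coprime to $D$, define
\[
 \kappa(\xi)=\frac1{\varphi(q)}\sum_{t\in(\Z/q\Z)^\times}
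 e\bigl(D(t\xi_1+t^{-1}\xi_2)\bigr).
\]
Then $\widehat\nu(\xi)=\kappa(\xi)+O(Q^{-100})$ when $q\leq\exp(\ell^3)$.
All prime factors of $q$ exceed $y$, so (F2) and the Chinese remainder
theorem give
\begin{equation}\label{eq:kl}
 |\kappa(\xi)|\leq\prod_{i=1}^j\frac3{\sqrt{p_i}}
 \qquad\text{whenever }p_1\cdots p_j\mid q,
\end{equation}
where the primes $p_i$ need not be distinct.

\subsection{Random Reciprocal Scaling}

In this subsection $\omega$ may be any probability measure on the
positive divisors of $D^4$. Put
\[
 N=D^4\exp(\ell^8),\qquad
 \fW=\bigl\{\theta\in\T:\omega\{w:w\theta\in\fM\}\geq\eta\bigr\}.
\]
Every point within $D^{-4}Q^{-13}$ of a fraction with denominator at most
$Q$ lies in $\fW$. We call $\theta$ \emph{narrow with denominator $q$} if
it is within $N^{-3}$ of a reduced fraction whose denominator $q\leq Q$
is coprime to $D$. Define
\[
 \Delta(\theta)=
 \begin{cases}
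 1/p^-(q)&\text{if $\theta$ is narrow with denominator $q>1$},\\
 1&\text{if $\theta\in\fW$ is not narrow},\\
 0&\text{otherwise}.
 \end{cases}
\]

\begin{proposition}\label{prop:scaling}
There is an absolute constant $C_1$ with the following property. For
every integer $L\in[\delta^{-1},\delta^{-2}]$ there are an integer
$A_0\geq1$ with $\log A_0\leq\ell^{O(1)}L$ and a random positive rational
$r$, distributed like $1/r$, such that $A_0r$ and $A_0/r$ are integers
outside an event of negligible probability, and
\[
 \E\,\Delta(r\theta)\leq\ell^{C_1}/L
\]
for every prime $M>DLQ$ and every $\theta\in M^{-1}\Z/\Z$. Here $r$ is a
unit modulo $M$ and acts through $\F_M$.
\end{proposition}

\begin{proof}
Let $s_0$ be the largest product of the first $n_0$ primes that does not
exceed $Q^{10}$. Then $n_0\sim10\log Q/\log\log Q$ and $s_0\mid D$. Put
\[
 J=\lceil\log_2(QD^4N^3)\rceil\leq\ell^{O(1)},\qquad H=4JL.
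\]
Set $b_p=n_0H$ if $p\mid D$, and $b_p=L/p$ if $p\leq L$ and $p\nmid D$.
On the multiplicative group generated by these primes, let $r$ have law
\[
 \mu(r)\propto\exp(-|r|_*),\qquad|r|_*=\sum_p|v_p(r)|/b_p,
\]
where $v_p$ is the $p$-adic valuation. Since
$\mu\{|v_p(r)|>\ell^2b_p\}\leq2e^{-\ell^2}$, we may take
$A_0=\prod_pp^{\lfloor\ell^2b_p\rfloor}$.

We shall use the following transport principle three times. Suppose that
each $r$ in a set $\mathcal E$ is sent to $n(r)$ distinct points $r'$
with $|r'/r|_*\leq4$, and that each $r'$ has at most $R$ senders. Since
$\mu(r)\leq e^4\mu(r')$, we have
\begin{equation}\label{eq:transport}
 \sum_{r\in\mathcal E}n(r)\mu(r)\leq e^4R.
\end{equation}

We may assume that $\theta\neq0$. Say that a reduced fraction
$\gamma=j/q$, with $q\geq1$ and $M\nmid q$, \emph{represents}
$\vartheta\in M^{-1}\Z/\Z$ if $q\vartheta=j/M$ in $\T$. In that case
$\vartheta-\gamma/M$ is a fraction with exact denominator $q$.
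Representation commutes with multiplication by rationals that are units
modulo $M$. If $j/q$ and $j'/q'$ represent the same point, then
$M\mid jq'-j'q$.

\smallskip\noindent\emph{Step 1: highly divisible numerators.}
Let $\mathcal E(\theta)$ be the event that $r\theta$ is represented by
some $\gamma=j/q$ with
\[
 q\leq Q,\qquad|j|\leq MQ^{-12},\qquad
 v_p(\gamma)<2H\ \text{ for all }p\mid s_0.
\]
For each $r\in\mathcal E(\theta)$ fix such a $\gamma$. Form $2^{n_0}$
fractions $\gamma'$ by replacing each valuation $v_p(\gamma)$, $p\mid
s_0$, by $\pm(|v_p(\gamma)|+1)$, and send $r$ to the points
$r'=r\gamma'/\gamma$. Then $|r'/r|_*\leq4$, and $\gamma'=j'/q'$
represents $r'\theta$, with
\[
 |j'|q'=s_0|j|q\leq M/3,\qquad q'\leq Qs_0^{2H}.
\]
Two such representatives of $r'\theta$ whose denominators are within a
factor $2$ are equal. So $r'$ leaves at most
$1+\log_2(Qs_0^{2H})\leq\delta^{-3}$ choices for $\gamma'$. Given
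$\gamma'$, we recover $\gamma$, and hence $r$, from the set of primes
dividing $\gcd(q,s_0)$. As $q\leq Q$, this set has at most $n_0/9$
elements, so there are at most $2^{2n_0/3}$ possibilities. By
\eqref{eq:transport},
\[
 \mu(\mathcal E(\theta))\leq e^4\delta^{-3}2^{-n_0/3}\leq\eta^2.
\]

The same bound holds for each $w\theta$ with $w\mid D^4$. By Markov's
inequality, after discarding an event of probability at most $2\eta$, we
have $r\notin\mathcal E(\theta)$ and
$\omega\{w:r\in\mathcal E(w\theta)\}<\eta$. Suppose that also
$r\theta\in\fW$. Then some $w$ satisfies $wr\theta\in\fM$ and
$r\notin\mathcal E(w\theta)$. Divide the corresponding representative of
$wr\theta$ by $w$. We obtain a representative $\gamma=j/q$ of $r\theta$
with
\[
 q\leq QD^4,\qquad|\gamma|\leq M,\qquad
 p_*^H\mid j\ \text{ for some prime }p_*\mid s_0,
\]
and with $q\leq Q$ if $q$ is coprime to $D$. Fix $\gamma$ and $p_*$ for
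each such $r$.

\smallskip\noindent\emph{Step 2: the case $|\gamma|>MN^{-3}$.}
Send $r$ to $r'=rp_*^{-i}$ for $H/2\leq i\leq H$. The representative
$\gamma p_*^{-i}$ of $r'\theta$ has denominator at most $2^J$ and
absolute value at most $M2^{-H/2}$. Since $2^{1+2J-H/2}<1$, it is
determined by $r'$. There are $n_0$ choices of $p_*$, and then at most
$J$ choices of $i$, because $MN^{-3}<|\gamma|\leq M$. Hence this case has
probability $O(n_0J/H)=O(n_0/L)$.

\smallskip\noindent\emph{Step 3: the case $|\gamma|\leq MN^{-3}$.}
If $q$ is coprime to $D$, then $r\theta$ is narrow with denominator $q$.
Therefore either $\Delta(r\theta)\leq1/L$, or there is a prime $p\mid q$
for which $b_p$ is defined and $L\Delta(r\theta)\leq b_p$. In the latter
case, send $r$ to $r'=rp_*^{-H}p^{-i}$ for
$0\leq i\leq L\Delta(r\theta)$. The new representative has denominator
$qp^i\leq2^{J(L+1)}$ and absolute value at most $M2^{-H}$. Since
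$2^{1+2J(L+1)-H}<1$, it is again determined by $r'$. There are $n_0$
choices of $p_*$, at most $J$ choices of $p$, and at most $J$ choices of
$i$, since $1\leq v_p(q)\leq J$. By \eqref{eq:transport}, these $r$
contribute $O(n_0J^2/L)$ to the expectation.

Adding the contributions proves the proposition.
\end{proof}

From now on we fix $L=\lceil\ell^{C_1+100}/\delta\rceil$, so that
\begin{equation}\label{eq:L}
 \E\,\Delta(r\theta)\leq\sigma^2\delta,\qquad1/L\leq\sigma^2\delta.
\end{equation}
For the rest of this section, $\omega$ is the measure of
Proposition~\ref{prop:kernel}.

\subsection{An Entropy Inequality}

Let $Y$ be a nonempty subset of an interval of $\Z$ or of a rectangle in
$\Z^2$, and let $\rho(Y)$ be its relative density. Let $s$ be the
density, with respect to the uniform measure, of the reduction modulo $q$
of a uniform point of $Y$. Define
\[
 I_q(Y)=\E\,s\log s=\E(s\log s-s+1)\geq0,
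\]
and put $I_q(\varnothing)=0$. Subadditivity of Shannon entropy gives
$I_{qq'}\geq I_q+I_{q'}$ for coprime $q,q'$. We need a bound that
survives when the product of the moduli is much larger than the interval.

\begin{lemma}\label{lem:entropy}
Suppose that the interval or rectangle has sides at least
$\exp(\ell^8/2)$, and that $\rho(Y)\geq\delta^{10}$. If
$q_1,\dots,q_m\leq\exp(\ell^6)$ are pairwise coprime and
$m\leq\delta^{-3}$, then $\sum_jI_{q_j}(Y)\ll\ell$.
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma$. Let $s_j$ be the density modulo $q_j$, and
regard $X_j=\log((1+s_j)/2)$ as a periodic function. Let $\E$ denote the
mean over a common period, under which the $X_j$ are independent, and put
$Z=\sum_j(X_j-\E X_j)$. By concavity, $\E X_j\leq0$ and
$X_j\geq\frac12\log s_j$. So the average of $Z$ over $Y$ is at least
$\Sigma/2$.

We have $X_j^2e^{|X_j|/2}\ll s_j\log s_j-s_j+1$ pointwise. Using
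$e^u\leq1+u+u^2e^{|u|}$, we get
$\E e^{\pm\lambda Z}\leq\exp(O(\lambda^2\Sigma))$ for $0<\lambda\leq1/2$.
It follows that
\[
 (\E Z^{2\ell})^{1/(2\ell)}\ll\lambda\Sigma+\ell/\lambda.
\]
The expansion of $Z^{2\ell}$ has $m^{2\ell}$ terms, each of size at most
$(5\ell^6)^{2\ell}$ and of period at most $\exp(2\ell^7)$. Hence its
average over the interval or rectangle differs from $\E Z^{2\ell}$ by at
most $1$. Since $\rho(Y)^{-1/(2\ell)}\leq e^5$, H\"older's inequality
gives $\Sigma\ll\lambda\Sigma+\ell/\lambda$. Take $\lambda$ to be a small
constant.
\end{proof}

\subsection{Choosing a Window}

Let $0<c\leq1/2$ and $k_2\in\mathbb N$ be constants, to be chosen at the
end. Implied constants do not depend on them. Put $k_1=\ell^4$, assume
that $k_1\geq k_2$, and define
\[
 \cP_1=\{p\leq L:p\nmid D\},\qquad
 \cP_2=\{L<p\leq\delta^{-3}:p\nmid D,\ \alpha_p\geq c\delta\},
\]
\begin{equation}\label{eq:K}
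 A_m=\prod_{p\in\cP_m}p^{k_m}\quad(m=1,2),\qquad K=(DA_0A_1A_2)^2.
\end{equation}
We shall prove that $K$ is $2\delta$-admissible. Suppose it is not. Then
some set of upper Banach density at least $2\delta$ has no difference
with coordinate product $nK$, where $n\neq0$. Restricting to a densest
coset of $n\Z\times\Z$ and rescaling, we may take $n=1$.

Let $M$ be a very large prime. Intersect the set with a densest square of
side $M-K$, discard points if necessary, reduce modulo $M$, and dilate by
$(A_0A_1A_2)^{-1}$. Integer points with coordinate product $K$ have
coordinates of size at most $K$, so reduction creates no new differences
among them. We obtain $E\subseteq\F_M^2$, of density between $\delta$ and
$2\delta$, such that
\begin{equation}\label{eq:avoid}
 (A_0A_1A_2)^{-1}(u,v)\notin E-E
 \qquad\text{for all }u,v\in\Z\text{ with }uv=K.
\end{equation}

List $\cP_m$ in increasing order, preceded by $1$ if $|\cP_m|$ is odd,
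and split the list into consecutive pairs $(p,p')$. Given probability
vectors $\pi^m$ on $\{-k_m,\dots,k_m\}$, define
\[
 a=\prod_{(p,p')}(p/p')^{i(p,p')},
\]
where the exponents are independent and those from the $m$th list have
law $\pi^m$. The pairs are consecutive, so telescoping gives
$|\log a|\leq3\ell(k_1+k_2)\leq6\ell^5$. Let $z\in\F_M^2$ be uniform, let
$r$ be as in Proposition~\ref{prop:scaling}, and take $a,r,z$
independent. Our random window is
\[
 B=\Z^2\cap\bigl([0,N/a)\times[0,Na)\bigr),\qquad
 U=\{n\in B:z+(ra\,n_1,n_2/(ra))\in E\}.
\]
The sides of $B$ lie between $D^4\exp(\ell^8/2)$ and $N^2$.

\begin{lemma}\label{lem:variational}
The vectors $\pi^1,\pi^2$ can be chosen so that
\[
 \E\,\rho(U)\sum_{p\in\cP_m}I_p(U)\ll\frac{\delta\ell}{\sqrt{k_m}}
 \qquad(m=1,2).
\]
\end{lemma}

\begin{proof}
For each of the finitely many positive rationals $b$ occurring below, all
of which have $|\log b|\leq\ell^6$, put
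\[
 Y_b=\{n\in\Z\cap[0,N/b):z+(rbn,0)\in E\},\qquad
 \Phi(b)=\E_{r,z}\,\rho(Y_b)\log\rho(Y_b).
\]
By convexity, $-2\delta\ell\leq\Phi\leq0$. Let $q\leq\exp(\ell^6)$. Up to
one endpoint, each residue class of $Y_b$ modulo $q$ is a copy of
$Y_{bq}$ with $z$ translated. Therefore
\begin{equation}\label{eq:increment}
 \Phi(bq)-\Phi(b)\approx\E\,\rho(Y_b)I_q(Y_b).
\end{equation}
We suppress negligible errors in the rest of this proof. By
\eqref{eq:increment}, $\Phi(bq)\geq\Phi(b)$, and for coprime $q,q'$,
\begin{equation}\label{eq:super}
 \Phi(bqq')-\Phi(bq')\geq\Phi(bq)-\Phi(b).
\end{equation}
Define $\Phi'$ in the same way using the points $z+(0,bn/r)$.

Choose $\pi^1,\pi^2$ to maximize
\[
 \E\bigl(\Phi(a)+\Phi'(1/a)\bigr)
 -\delta\ell\sum_{m=1}^2k_m\|\pi^m\|_2^2.
\]
Comparison with the uniform vectors gives $k_m\|\pi^m\|_2^2\leq5$.

Fix $m$, and write $\pi=\pi^m$ and $k=k_m$. For a pair $(p,p')$ in the
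$m$th list, let $a'$ be the product of the other factors of $a$, and set
\[
 a_i=a'(p/p')^i,\quad b_i=1/a_i,\quad
 a^*=a'(pp')^{k+1},\quad b^*=(pp')^{k+1}/a'.
\]
Summing over the pairs in this list, define
\begin{align*}
 G(i)&=\sum_{(p,p')}\E\bigl(\Phi(a^*)-\Phi(a_i)
        +\Phi'(b^*)-\Phi'(b_i)\bigr),\\
 Z(i)&=\sum_{(p,p')}\sum_{q\in\{p,p'\}}
       \E\bigl(\Phi(a_iq)-\Phi(a_i)+\Phi'(b_iq)-\Phi'(b_i)\bigr).
\end{align*}
For each value of $a$, the integers $a^*/a$ belonging to the different
pairs are pairwise coprime and at most $\exp(12\ell^5)$, and so are the
integers $ab^*$. Thus \eqref{eq:increment} and Lemma~\ref{lem:entropy}
give $\sum_i\pi_iG(i)\ll\delta\ell$. Here sets of density below
$\delta^{10}$ are handled by the trivial bound $I_q\leq\log q$.

At the maximum, the partial derivatives with respect to the positive
coordinates of $\pi$ are equal. That is, $G(i)+2\delta\ell k\pi_i$ is
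constant on the support of $\pi$. Averaging against $\pi$ shows that this
constant is $O(\delta\ell)$. Hence $G(i)\ll\delta\ell$ at \emph{every}
point of the support.

Let $i_-$ and $i_+$ be the least and greatest points of the support.
Multiply $a_{i_-}$ repeatedly by $p$. Since
$a_{i_-}p^{j-i_-}=a_j(p')^{j-i_-}$, inequality \eqref{eq:super} gives
\[
 \sum_{j=i_-}^{i_+}\bigl(\Phi(a_jp)-\Phi(a_j)\bigr)
 \leq\Phi(a^*)-\Phi(a_{i_-}).
\]
The same argument applies to $a_{i_+}$ with $p'$, to $b_{i_-}$ with $p'$,
and to $b_{i_+}$ with $p$. Consequently,
\[
 \sum_j\pi_jZ(j)\leq\|\pi\|_2\bigl(G(i_-)+G(i_+)\bigr)
 \ll\delta\ell/\sqrt k.
\]

Finally, let $(n_1,n_2)$ be uniform in $U$, and let bars denote reduction
modulo $p$. Shannon entropy satisfies
$\mathrm H(\bar n_1,\bar n_2)\geq
\mathrm H(\bar n_1\mid n_2)+\mathrm H(\bar n_2\mid n_1)$. So
$\rho(U)I_p(U)$ is at most the average of $\rho I_p$ over the rows of $U$
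plus its average over the columns. Given $a$, each row is distributed as
$Y_a$, and similarly for columns. By \eqref{eq:increment}, the
expectation in the lemma is at most $\sum_j\pi_jZ(j)$.
\end{proof}

We next set up Fourier analysis in the window. Functions on $B$ are
extended by zero to $\Z^2$, and
$\langle f_1,f_2\rangle=|B|^{-1}\sum_{\Z^2}f_1\overline{f_2}$. Put
\[
 e_\theta(n)=1_B(n)e(\theta\cdot n),\qquad
 Tf(n)=\sum_v\nu(v)f(n+v).
\]
The operator $T$ is a self-adjoint contraction and preserves positivity.
Let $\cR$ be the set of $\xi\in(\Q/\Z)^2$ whose coordinates both have
denominator at most $Q$ and coprime to $D$. Write
\[
 \widehat f(\xi)=\langle f,e_\xi\rangle,\qquad
 \Pi f=\sum_{\xi\in\cR}\widehat f(\xi)e_\xi.
\]

The size of $B$ ensures that
$\|Te_\theta-\widehat\nu(\theta)e_\theta\|\leq Q^{-100}$. It also ensures
that $|\langle e_\theta,e_{\theta'}\rangle|\leq Q^{-100}$ whenever
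$\theta$ and $\theta'$ differ by at least $D^{-4}Q^{-13}$ in some
coordinate. The periodic functions used below have at most $Q^5$
frequencies, with orders at most $Q^3$ and coprime to $D$, and have
coefficients $O(Q)$. For these functions we may therefore, at a negligible
cost, replace averages over $B$ by means over a period, and replace $T$
by the Fourier multiplier $\kappa$. We do so without further comment. In
particular, $\sum_{\cR}|\widehat f(\xi)|^2\leq2\|f\|^2$ and
$\|\Pi\|\leq2$.

\begin{proposition}\label{prop:window}
For some window, $\rho=\rho(U)\geq\delta/2$, the function $f=1_U$
satisfies $f\cdot Tf=0$, and $f=\Pi f+g+h$ with real functions $g,h$ on
$B$, in such a way that
\begin{gather}
 \|g\|^2+\sum_{\xi\in\cR\setminus\{0\}}
 \frac{|\widehat f(\xi)|^2}{p^-(\xi)}
 \ll\sigma^2\delta\rho\ll\sigma^2\rho^2,\label{eq:W1}\\
 \|T(e_\xi h)\|\approx0\quad
 \text{for every $\xi$ of order at most }\delta^{-3},\label{eq:W2}\\
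 \sum_{p\in\cP_1}I_p(U)\ll\frac1\ell,\qquad
 \sum_{p\in\cP_2}I_p(U)\ll\frac\ell{\sqrt{k_2}}.\label{eq:W3}
\end{gather}
\end{proposition}

\begin{proof}
Expand $1_E(z)=\sum_\theta\widehat E(\theta)e(\theta\cdot z)$ over
$\theta\in(M^{-1}\Z/\Z)^2$. Then $\sum|\widehat E(\theta)|^2\leq2\delta$,
and
\[
 f=\sum_\theta\widehat E(\theta)e(\theta\cdot z)e_\vartheta,\qquad
 \vartheta=(ra\,\theta_1,\theta_2/(ra)).
\]
Let $h$ be the part of this sum with $\vartheta\notin\fW^2$, and let
$g=f-\Pi f-h$. On averaging a squared norm over $z$, distinct $\theta$
are orthogonal, so we may examine one frequency at a time.

If $\vartheta\notin\fW^2$, then
$|\langle e_\vartheta,e_\xi\rangle|\leq Q^{-100}$ for all $\xi\in\cR$.
Also $\|Te_{\vartheta+\xi}\|$ is negligible for $\xi$ of order at most
$\delta^{-3}$, by Proposition~\ref{prop:kernel}(b). If both coordinates
of $\vartheta$ are narrow, then $\|e_\vartheta-e_\xi\|\ll1/N$ for some
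$\xi\in\cR$, and
$1/p^-(\xi)\leq\Delta(\vartheta_1)+\Delta(\vartheta_2)$ unless $\xi=0$.
In the remaining case, $\Delta(\vartheta_1)+\Delta(\vartheta_2)\geq1$.
In every case, the weight with which $|\widehat E(\theta)|^2$ enters the
left side of \eqref{eq:W1} is
$O(\Delta(\vartheta_1)+\Delta(\vartheta_2))$, up to a negligible error.

Let $X_1$ be the left side of \eqref{eq:W1}, let $X_2$ be the sum of the
squares of the norms in \eqref{eq:W2}, and let $X_3,X_4$ be $\rho(U)$
times the sums in \eqref{eq:W3}. By \eqref{eq:L} and
Lemma~\ref{lem:variational}, we have $\E X_j\leq\beta_j$ with positive
numbers
\[
 \beta_1\ll\sigma^2\delta^2,\qquad\beta_2\approx0,\qquad
 \beta_3\ll\delta/\ell,\qquad\beta_4\ll\delta\ell/\sqrt{k_2}.
\]
Let $\Omega$ be the event that $A_0r$ and $A_0/r$ are integers. Since
$\E\rho(U)\geq\delta$, some outcome satisfies
\[
 \rho(U)1_\Omega-\frac\delta{10}\sum_{j=1}^4\frac{X_j}{\beta_j}
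 \geq\frac\delta2.
\]
This outcome lies in $\Omega$, and has $\rho\geq\delta/2$ and
$X_j\leq10\beta_j\rho/\delta$. This proves
\eqref{eq:W1}--\eqref{eq:W3}. On $\Omega$, the vector
$A_0A_1A_2(raDt,D/(rat))$ is an integer point with coordinate product
$K$. So \eqref{eq:avoid} gives $f\cdot Tf=0$.
\end{proof}

\subsection{Dense Residue Classes}

Fix this window. For the rest of the section, $p$ denotes a prime with
$p\leq\delta^{-3}$ and $p\nmid D$, and $\E$ denotes the mean of a
periodic function. For $q=p$ or $p^2$, put
\[
 F_q(u)=\sum_{q\xi=0}\widehat f(\xi)e(\xi\cdot u)
 =\frac{q^2|U\cap(u+q\Z^2)|}{|B|}.
\]
Then $0\leq F_q\leq2$ and $\E F_q=\rho$. Let $S_p$ be the operator on
functions on $\F_p^2$ that averages over translations by the points of
the hyperbola $v_1v_2=D^2$, and let
\[
 \cQ_p(\psi,\psi')=\E(\psi\,S_p\psi')-\E\psi\,\E\psi'.
\]
By \eqref{eq:kl}, for all constants $b,b'$,
\begin{equation}\label{eq:mixing}
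 |\cQ_p(\psi,\psi')|\leq3p^{-1/2}\|\psi-b\|\,\|\psi'-b'\|.
\end{equation}
By \eqref{eq:W1} and Cauchy--Schwarz, we also have
\begin{equation}\label{eq:half}
 \sum_{\xi\in\cR\setminus\{0\}}
 \frac{|\widehat f(\xi)|^2}{\sqrt{p^-(\xi)}}
 \ll\sigma\sqrt\delta\,\rho\ll\sigma\rho^{3/2}.
\end{equation}
The mass of $U$ in unusually dense classes modulo $p$ is
\[
 m_p=\E\bigl(F_p1_{\{F_p\geq\sqrt\rho\}}\bigr).
\]
The next lemma is the point at which $\alpha_p$ enters.

\begin{lemma}\label{lem:fibres}
If $p>L$ and $m_p\geq\rho/\ell^2$, then $m_p\ll\alpha_p$. If in addition
$\alpha_p\leq\rho$, then $\|F_{p^2}\|^2\geq\rho/\ell^5$.
\end{lemma}

\begin{proof}
Write $\Pi f=F_p+f_1+f_2$, where $f_2$ collects the frequencies whose
order is divisible by $p^2$. On a class $u$ modulo $p$, we have
$f_1=\sum_\zeta c_\zeta(u)e_\zeta$, where the $\zeta$ are nonzero and
have order coprime to $p$. Let
$\langle\psi,\psi'\rangle_u=p^2\langle1_{u+p\Z^2}\psi,\psi'\rangle$, with
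seminorm $\|\cdot\|_u$, and set
\[
 \tau(u)=\|g\|_u+
 \Bigl(\sum_\zeta|\kappa(\zeta)|\,|c_\zeta(u)|^2\Bigr)^{1/2}.
\]
Parseval's identity on $\F_p^2$, with \eqref{eq:kl}, \eqref{eq:W1} and
\eqref{eq:half}, gives $\E\tau^2\ll\sigma\rho^{3/2}$. Define
\[
 V=\{u\in\F_p^2:F_p(u)\geq\sqrt\rho,\ \tau(u)\leq F_p(u)/10\},
 \qquad\psi=1_VF_p.
\]
Then $m_p-\E\psi\leq100\rho^{-1/2}\E\tau^2\ll\sigma\rho$, so
$\E\psi\geq m_p/2$.

For $v\in\F_p^2$ with $v_1v_2=D^2$, define $T_v$ like $T$, but with $\nu$
conditioned on the class $v$. Its adjoint is $T_{-v}$. By
Proposition~\ref{prop:kernel}(a), its multiplier at each $\zeta$ is
$\kappa(\zeta)+O(Q^{-100})$. Put $f_0=F_p+f_1+g$ and $u'=u+v$. On the
class $u$, the function $T_v(F_p+f_1)$ is thus
$F_p(u')+\sum_\zeta\kappa(\zeta)c_\zeta(u')e_\zeta$, while
$\|T_vg\|_u\leq\|g\|_{u'}$. Expanding and using Cauchy--Schwarz, we find
that, up to a negligible error,
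\[
 \langle f_0,T_vf_0\rangle_u\geq
 F_p(u)F_p(u')-F_p(u)\tau(u')-\tau(u)F_p(u')-\tau(u)\tau(u').
\]
For $u,u'\in V$ the right side is at least $\frac12F_p(u)F_p(u')$.
Averaging over $u$ and $v$ gives, again up to a negligible error,
\begin{equation}\label{eq:edges}
 \langle1_Vf_0,T(1_Vf_0)\rangle\geq\tfrac12\E(\psi\,S_p\psi).
\end{equation}

On the other hand, $\langle1_Vf,T(1_Vf)\rangle=0$ and $f=f_0+f_2+h$. The
terms containing $h$ are negligible by \eqref{eq:W2}. The frequencies of
$1_Vf_2$ have order divisible by $p^2$, while those of $1_V(F_p+f_1)$ do
not, so the corresponding cross terms are negligible as well. By
\eqref{eq:kl} and \eqref{eq:W1},
\[
 |\langle1_Vg,T(1_Vf_2)\rangle|\ll\|g\|\,\|f_2\|/p\ll\sigma\rho/p.
\]
The part of $1_Vf_2$ with frequencies of order exactly $p^2$ is
$1_V(F_{p^2}-F_p)$, whose norm is at most $\|1_VF_{p^2}\|$. At its other
frequencies, $|\kappa|\leq27/(p\sqrt y)\leq\sigma/p$. So
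\eqref{eq:edges} yields
\[
 p\,\E(\psi\,S_p\psi)\ll\|1_VF_{p^2}\|^2+\sigma\rho.
\]

The graph defining $S_p$ has degree $p-1$ and independence number
$\alpha_pp^2$. Since $\|\psi\|\leq\|1_VF_{p^2}\|$, fact (F3) gives
\[
 m_p^2\leq4(\E\psi)^2\ll\alpha_p\bigl(\|1_VF_{p^2}\|^2+\sigma\rho\bigr).
\]
Now $\|1_VF_{p^2}\|^2\leq2m_p$ and $\sigma\rho\leq m_p$, which proves the
first assertion. If $\alpha_p\leq\rho$, the same inequality gives
$\|F_{p^2}\|^2\gg\rho/\ell^4$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:unique}
At most one prime $p>L$ satisfies $\|F_{p^2}\|^2\geq\rho/\ell^5$.
\end{lemma}

\begin{proof}
For such a prime, let $V=V_p$ be the $p^2$-periodic set on which
$F_{p^2}\geq\ell^{-5}/2$. Its density $\beta$ and the mass of $U$ in it
satisfy
\begin{equation}\label{eq:V}
 \beta\leq2\ell^5\rho,\qquad\E(1_VF_{p^2})\geq\rho/(4\ell^5).
\end{equation}
Write $\Pi f=F_p+f_3+f_4$, where the frequencies of $f_3$ are nonzero of
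order coprime to $p$, and those of $f_4$ have order a proper multiple of
$p$. Recall that $1/p\ll\sigma^2\rho$. By \eqref{eq:kl} and
\eqref{eq:W1},
\[
 \|Tf_3\|\ll\sigma\rho,\qquad
 \|Tf_4\|\ll\frac{\sigma\rho}{\sqrt p}\ll\sigma^2\rho^{3/2},\qquad
 \|T1_V\|\ll\beta+\sqrt{\beta/p}\ll\ell^5\rho.
\]
The periods of $1_V$ and $f_3$ are coprime, so
$\|1_VTf_3\|\approx\sqrt\beta\,\|Tf_3\|$. Also $\|1_Vf\|\leq\sqrt\rho$
and $0\leq T(1_Vf)\leq T1_V$. Thus each of $f_3$, $f_4$, $g$ and $h$
contributes $O(\sigma\ell^5\rho^2)$ to $\langle1_Vf,Tf\rangle=0$.

Let $\psi$ be the average of $1_VF_{p^2}$ over classes modulo $p$. We
have shown that $\E(\psi\,S_pF_p)\ll\sigma\ell^5\rho^2$. Put
$F^*=\min\{F_p,\ell^{11}\rho\}$. By positivity and \eqref{eq:mixing},
\[
 \E\psi\,\E F^*\leq\E(\psi\,S_pF_p)
 +3p^{-1/2}\sqrt{2\rho}\,\ell^{11}\rho\ll\sigma\ell^{11}\rho^2.
\]
By \eqref{eq:V}, it follows that $\E F^*\ll\ell^{-34}\rho$. Hence the
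part of $U$ outside the $p$-periodic set $G=\{F_p\geq\ell^{11}\rho\}$ has
density $O(\ell^{-34}\rho)$ in $B$. The set $G$ has density at most
$\ell^{-11}$.

Suppose that $p'$ is a second such prime. By the Chinese remainder
theorem, $G\cap V_{p'}$ has density at most $2\ell^{-6}\rho$. So
$U\cap V_{p'}$ has density $O(\ell^{-6}\rho)$ in $B$, contrary to
\eqref{eq:V} for $p'$.
\end{proof}

\subsection{Counting Differences and Proving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By \eqref{eq:kl} and \eqref{eq:W1}, we have $\|T\Pi f\|\ll\rho$ and
$\|g\|\ll\sigma\rho$. Together with \eqref{eq:W2}, this gives
\[
 0=\langle f,Tf\rangle=\rho^2+\sum_{\xi\in\cR\setminus\{0\}}
 \kappa(\xi)|\widehat f(\xi)|^2+O(\sigma\rho^2).
\]
By \eqref{eq:half}, a first consequence is that $\rho\leq\sqrt\delta$. If
the order of $\xi$ is composite, then $|\kappa(\xi)|\leq9/p^-(\xi)$, so
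these frequencies contribute $O(\sigma^2\rho^2)$. Prime orders above
$\delta^{-3}$ contribute $O(\delta^{3/2}\rho)$. Therefore
\begin{equation}\label{eq:levelone}
 \sum_p\cQ_p(F_p,F_p)=-\rho^2+O(\sigma\rho^2).
\end{equation}

Write $I_p=I_p(U)$ and $F_p=G_p+R_p$, where $G_p=\min\{F_p,2\rho\}$.
Lemma~\ref{lem:entropy} gives $\sum_pI_p\ll\ell$. Pointwise comparison
with $s\log s-s+1$, at $s=F_p/\rho$, gives
\begin{equation}\label{eq:compare}
 \|G_p-\rho\|^2\ll\rho^2I_p,\qquad\E R_p\ll\rho I_p,\qquad
 m_p\ll\rho I_p/\ell.
\end{equation}
The last bound uses $\log(\rho^{-1/2})\gg\ell$. By \eqref{eq:mixing},
Cauchy--Schwarz and \eqref{eq:W1},
\[
 \sum_p|\cQ_p(G_p,F_p+R_p)|
 \ll\Bigl(\rho^2\sum_pI_p\Bigr)^{1/2}
 \Bigl(\sum_p\frac{\|F_p-\rho\|^2}p\Bigr)^{1/2}
 \ll\sigma\sqrt\ell\,\rho^2.
\]
Subtracting from \eqref{eq:levelone}, we obtain
\[
 \sum_p\cQ_p(R_p,R_p)=-(1+o(1))\rho^2.
\]

For $p\in\cP_1$, positivity gives $\cQ_p(R_p,R_p)\geq-(\E R_p)^2$. By
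\eqref{eq:W3} and \eqref{eq:compare}, these primes contribute at least
$-O(\rho^2/\ell^2)$. For $p>L$, split $R_p=R'+R''$, where $R''$ is the
restriction of $R_p$ to $\{F_p\geq\sqrt\rho\}$. Then
\eqref{eq:mixing} and positivity give
\[
 \cQ_p(R_p,R_p)=\cQ_p(R',R')+\cQ_p(R'',R_p+R')
 \geq-3\sqrt{\rho/L}\;\E R_p-2m_p\E R_p.
\]
The first terms on the right sum to $O(\sigma\ell\rho^2)$. We conclude
that
\begin{equation}\label{eq:final}
 \sum_{p>L}m_p\,\E R_p\geq\rho^2/3.
\end{equation}

We bound this sum in three parts, noting that $\E R_p\leq\rho$. By
\eqref{eq:W3} and \eqref{eq:compare}, the primes in $\cP_2$ contribute
$O(\rho^2/\sqrt{k_2})$. The primes with $m_p<\rho/\ell^2$ contribute
$O(\rho^2/\ell)$, since $\sum_p\E R_p\ll\rho\ell$. Every remaining prime
has $\alpha_p<c\delta\leq2c\rho\leq\rho$. By Lemmas~\ref{lem:fibres}
and~\ref{lem:unique}, there is at most one such prime, and it contributes
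$O(c\rho^2)$. For a large absolute $k_2$, a small absolute $c$, and all
sufficiently small $\delta$, this contradicts \eqref{eq:final}.

Hence the integer $K$ in \eqref{eq:K} is $2\delta$-admissible, and so is
its multiple
\[
 W\prod_{\alpha_p\geq c\delta}p^{2k_2},\qquad W=(DA_0A_1)^2.
\]
Here $\log W\leq\ell^{O(1)}L\leq\ell^{O(1)}/\delta$. Replacing $\delta$
by $\delta/2$ and renaming the constants proves (ii) for all $\delta$ up
to some absolute $\delta_0$. For $\delta>\delta_0$, take
$W=K_*(\delta_0)$ and enlarge $C$.
\end{proof}

\section{Applications}

The two corollaries follow from the statement of Theorem~\ref{thm:main}.
The result in higher dimensions needs only
Propositions~\ref{prop:kernel} and~\ref{prop:scaling}.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
The equivalence and the last assertion follow from \eqref{eq:main}. For
odd $p$, fact (F2) bounds the nontrivial normalized eigenvalues of the
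hyperbola graph by $3/\sqrt p$. Applied to an extremal set, this gives
$0\geq\alpha_p^2-3\alpha_p/\sqrt p$. Hence $\Theta(\delta)\ll\delta^{-2}$,
and the upper bound follows.

For the lower bound we use a theorem of Alon, Krivelevich and Sudakov
\cite{AKS}: a graph of maximum degree $k$ in which every neighborhood
spans at most $k^2/s$ edges, where $2\leq s\leq k^2$, has chromatic
number $O(k/\log s)$. The hyperbola graph has degree $p-1$. A common
neighbor $(t,1/t)$ of $0$ and $(u,v)\neq0$ satisfies $vt^2-uvt+u=0$, so
there are at most two. Every neighborhood therefore spans at most $p-1$
edges, and $\alpha_p\gg(\log p)/p$. Thus, for small $\delta$, we have
$\alpha_p\geq\delta$ for all $p\leq c'\delta^{-1}\log(1/\delta)$, with an
absolute $c'>0$. This gives $\Theta(\delta)\gg\delta^{-1}\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
Following \cite{GL}, use the map $(a,b)\mapsto(a-b,a+b)$. It halves upper
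Banach density, so $K_*'(\delta)\leq K_*(\delta/2)$. It is invertible
modulo every odd prime, so the proof of Theorem~\ref{thm:main}(i) shows
that every odd $p$ with $\alpha_p\geq\delta$ divides $K_*'(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The sets $q\Z\times\Z^{d-1}$ show that every $q\leq1/\delta$ divides
$K_d(\delta)$. This proves the lower bound.

For the upper bound, take independent copies $t_i$ and $r_i$ of $t$ and
$r$, indexed by $i\in\Z/d\Z$. Put
\[
 v_i=D^2t_i/t_{i+1}\in\Z,\qquad
 \Lambda(\vartheta)=\E\,e(v\cdot\vartheta)\quad(\vartheta\in\T^d).
\]
Define $\fW$ and $\Delta$ using the law of $w|D/t|$, where $w$ is
independent of $t$ and has the law $\omega$ of
Proposition~\ref{prop:kernel}. This is a measure on the divisors of
$D^4$. Condition on all $t_j$ with $j\neq i$ and apply
Proposition~\ref{prop:kernel}(b). We see that $\Lambda(\vartheta)$ is
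negligible if some $\vartheta_i\notin\fW$.

Suppose that all coordinates of $\vartheta$ are narrow. Let $\xi$ be the
nearby rational point, and let $q\leq Q^d$ be its order. By
Proposition~\ref{prop:kernel}(a), $\Lambda(\vartheta)$ is, up to a
negligible error, the mean of $e(D^2u\cdot\xi)$ over the solutions of
$u_1\cdots u_d=1$ modulo $q$. This mean is $1$ if $\xi=0$. Otherwise it
factors over the prime powers $p^j$ exactly dividing $q$. Each factor has
modulus at most $1$, and we claim that it is $O_d(1/p)$.

If $j\geq2$, choose two coordinates, including one whose frequency has
order $p^j$, fix the others, and use (F2). If $j=1$ and some frequency
vanishes, the factor is a positive power of $-1/(p-1)$. If $j=1$ and none
vanishes, Deligne's bound for hyper-Kloosterman sums (see
\cite[Chapter~11]{IK}) shows that its modulus is at most
$dp^{(d-1)/2}/(p-1)^{d-1}$, which is $O_d(1/p)$ because $d\geq3$. This
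proves the claim.

In all cases, then, up to a negligible error,
\[
 \operatorname{Re}\Lambda(\vartheta)
 \geq-O_d\Bigl(\sum_i\Delta(\vartheta_i)\Bigr).
\]
Let $E\subseteq\F_M^d$ have density $\delta'\geq\delta$, and let
$\tilde v_i=v_ir_i/r_{i+1}$. Parseval's identity and \eqref{eq:L} give
\[
 \E\,1_E(z)1_E(z+\tilde v)\geq(\delta')^2-O_d(\sigma^2\delta\delta')
 \geq\delta^2/2.
\]
Outside a negligible event, $A_0^2\tilde v$ is an integer vector with
coordinate product $K=(DA_0)^{2d}$. The reduction leading to
\eqref{eq:avoid}, now with dilation by $A_0^{-2}$, shows that
$K_d(2\delta)\leq K$. Since $\log K\leq d\,\ell^{O(1)}/\delta$, the
theorem follows.
\end{proof}

\end{document}
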